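\documentclass[onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Accelerating cycle expansions without a finite grammar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Critical points slow down the cycle expansion of a one-dimensional map. A change of coordinates can repair this when the critical orbits are finite. We give a remedy that also works when they are infinite and recurrent. Each cycle is cut into initial pieces of kneading sequences, and the spectral determinant is truncated by the number $K$ of pieces as well as by the period. For every analytic interval map whose monotonicity intervals shrink exponentially, the expansion converges super-exponentially in $K$. For almost every chaotic logistic map, $e^{O(K\log K)}$ cycles give natural averages and the Lyapunov exponent with error $O(e^{-cK^2/\log^3K})$. For unimodal maps with negative Schwarzian derivative, the error is $O(e^{-cK^2})$ in the Misiurewicz case and $O(e^{-cK^{5/4}})$ under the Collet--Eckmann condition alone. All these errors decay faster than any power of the number of cycles used.
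\end{abstract}
\maketitle

\section{Introduction}

The long-time behavior of a chaotic system is described by its natural measure, which is usually too irregular to be written down. Periodic orbit theory replaces integrals against this measure by expansions over unstable cycles~\cite{AAC}. The cost lies in finding the cycles, whose number grows exponentially with the period $N$. An error $e^{-cN}$ is therefore only a power of the number $M$ of cycles used. For analytic expanding Markov maps the spectral determinant does much better. It is entire, and the error is $O(e^{-cN^2})$, or $O(e^{-c\log^2M})$~\cite{Ruelle,PJ}.

A critical point spoils this picture, and several remedies have been tried, among them resummation~\cite{ER}, sum rules~\cite{NDC} and ordering by stability~\cite{DM}. Gao, Xie and Lan~\cite{GXL} consider maps whose critical point lands on a repelling cycle. They remove the spikes of the natural measure by a singular conjugacy, which changes one multiplier, and they observe much faster convergence in most of their examples. A rigorous construction of this kind was given earlier by Baladi, Jiang and Rugh~\cite{BJR} for postcritically finite quadratic polynomials, whose determinants they write as an entire function times an explicit factor.

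Both works need a finite critical orbit, which occurs for only countably many logistic maps. For the remaining maps, Ref.~\cite{GXL} points to a possible natural boundary~\cite{Dahl} and leaves acceleration as an open problem. The general theory available there goes back to Keller and Nowicki~\cite{KN}, who continued the zeta functions of Collet--Eckmann maps to a disc of finite radius larger than one. This gives an error $e^{-cN}$. We know of no earlier cycle expansion for these maps with a proved error smaller than a power of $M$.

Here we obtain such an expansion by keeping the weights of the cycles and changing the order of summation. We assign to a cycle a complexity $\kappa_p$, which counts the stretches of critical orbit that it shadows, and mark it by a new variable $w$. The determinant turns out to be entire in $w$, although it need not be entire in the variable that marks the period. Most cycles of a given period have high complexity, and their total contribution is negligible.

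Some of the ingredients are classical. For unimodal maps, our cutting rule is the induced map on the intervals between closest precritical points, as used by Bruin~\cite{Bruin}. The domains of its inverse branches are levels of Hofbauer's tower~\cite{Hof}. Two-variable zeta functions of induced maps are familiar from intermittency~\cite{GI,BC}. The new points are that this particular two-variable determinant is entire in $w$, and the estimate of its growth. The difficulty is that the induced map has infinitely many branches, and in general infinitely many images and no uniform room for analytic continuation.

Section~\ref{sec:pot} fixes the setting and recalls the tools. Section~\ref{sec:main} defines the reordered expansion, proves the error bounds and applies them to several classes of maps. Section~\ref{sec:end} lists what remains open.

\section{Periodic orbit theory}\label{sec:pot}

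Let $I=[0,1]$, and let $f:I\to I$ be nonconstant and real analytic on a neighborhood of $I$. Let $\cC$ consist of $0$, $1$ and the critical points in $I$, and let $b$ be the number of components of $I\setminus\cC$. The \emph{order} of a point $x$ is the least $j\ge0$ with $f^jx\in\cC$. If there is none, the order is infinite and $x$ is \emph{regular}. For $m\geq1$, an \emph{$m$-cylinder} is a component of the set of points of order at least $m$. It is an open interval on which $f^m$ is a diffeomorphism. Any two cylinders are nested or disjoint.

We assume throughout that, for some $C_0\ge1$ and $\lambda>1$,
\begin{equation}\tag{H}
|Z|\le C_0\lambda^{-m}\quad\text{for every $m$-cylinder $Z$.}
\end{equation}
Section~\ref{sec:ex} describes the maps that satisfy (H). The observable $a$ is either real analytic on a neighborhood of $I$ or equal to $\log|f'|$. The letters $C,c$ denote positive constants that may change from line to line.

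A prime cycle $p$ has a period $n_p$, a multiplier $\Lambda_p$ and a sum $A_p=\sum_{x\in p}a(x)$. Condition (H) implies
\begin{equation}\label{eq:mult}
|\Lambda_p|\ge\lambda^{n_p}.
\end{equation}
Indeed, if $q>\max(1,|\Lambda_p|)$, then for every $m$ a one-sided neighborhood of $x\in p$ of length $cq^{-m}$ lies in an $mn_p$-cylinder. Hence $q\ge\lambda^{n_p}$.

The spectral determinant is
\begin{equation}\label{eq:det}
d(z,\beta)=\exp\Big(-\sum_p\sum_{r\ge1}\frac1r\,
\frac{(z^{n_p}e^{\beta A_p})^r}{|1-\Lambda_p^r|}\Big).
\end{equation}
The usual cycle expansion truncates its Taylor series in $z$ and estimates $\langle a\rangle$ by $\partial_\beta d/\partial_zd$ at $(1,0)$.

We use three standard results.

\emph{Real Koebe principle}~\cite[Sec.~IV.3]{dMvS}. Let $f^n$ be a diffeomorphism on an interval $J$. Its distortion on the preimage of the middle half of $f^nJ$ is bounded in terms of $f$ and an upper bound for $\sum_{i<n}|f^iJ|$.

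\emph{Trace formula}~\cite{Ruelle,BJ}. Let $U$ be a finite disjoint union of bounded plane domains. Take the direct sum of their Bergman spaces, or of their Hardy spaces if they are discs. Let $g$ and $\phi$ be bounded and holomorphic on one component, and let $\phi$ take values in a fixed compact subset of $U$. Then $h\mapsto g\cdot h\circ\phi$ has trace norm at most a constant times $\sup|g|$. If $\phi$ maps its component into itself, it has a unique fixed point $x$ and the trace is $g(x)/(1-\phi'(x))$. Otherwise the trace is zero.

\emph{Weyl's inequality}~\cite[Ch.~1]{Simon}. If a compact operator has eigenvalues $\mu_j$ and singular values $s_j$, then $\prod_j(1+|\mu_j|^{1/m})\le\prod_j(1+s_j^{1/m})$ for every $m\ge1$.

\section{Improving the convergence by reordering the cycles}\label{sec:main}

\subsection{The complexity of a cycle}

For a cylinder $Z$, let $\nu(Z)$ be the smaller of the orders of its endpoints. This is the least order of a point of $\overline Z$. Call $Z$ \emph{anchored} if $\nu(Z)=0$ and \emph{free} otherwise. If $Z$ is an $m$-cylinder and $j\le\nu(Z)$, then $f^j$ lowers all orders in $\overline Z$ by $j$. Thus
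\begin{equation}\label{eq:shift}
f^jZ\text{ is an $(m-j)$-cylinder and }\nu(f^jZ)=\nu(Z)-j.
\end{equation}

A \emph{letter} is a maximal free cylinder. Distinct letters are disjoint, and by (H) every regular point lies in one. Define
\[
F=f^{\nu(P)}\ \text{ on the letter }P,\qquad V_P=F(P).
\]
By Eq.~(\ref{eq:shift}), $V_P$ is an anchored cylinder. A free cylinder cannot contain an anchored one, so every letter that meets $V_P$ is contained in it. Hence $F$ is a Markov map, whether or not $f$ is.

\begin{lemma}\label{lem:code}
(a) At most $4b^2$ letters have a given value of $\nu$.

(b) For regular $x$, let $\cT(x)=\{t_1<t_2<\cdots\}$, where $t_i$ is the number of iterations of $f$ used in $F^ix$. For each $j\geq0$, the sets $\cT(x)$ and $j+\cT(f^jx)$ differ by finitely many elements.

(c) A regular cycle $p$ of $f$ contains exactly one cycle of $F$, and one turn of that cycle uses exactly $n_p$ iterations of $f$.
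\end{lemma}

\begin{proof}
(a) Let $\nu(P)=n$. The $n$-cylinder $Z$ containing $\overline P$ is larger than $P$, so it is anchored. There are at most $2b$ anchored $n$-cylinders. Each contains at most $b-1$ points of order $n$, and each such point is an endpoint of at most two letters.

(b) Let $Z_m(x)$ be the $m$-cylinder containing $x$. The sequence $\nu(Z_m(x))$ is nondecreasing, and it tends to infinity by (H). Its first positive value is $t_1$. By Eq.~(\ref{eq:shift}), its later values are the positive values of the sequence for $Fx$, increased by $t_1$. By induction,
\[
\cT(x)=\{\nu(Z_m(x)):m\ge1\}\setminus\{0\}.
\]
For large $m$, Eq.~(\ref{eq:shift}) also gives $\nu(Z_m(x))=j+\nu(Z_{m-j}(f^jx))$. This proves (b).

(c) The map $F$ sends the finite set $p$ into itself. By (b), any two of its orbits in $p$ meet, so it has exactly one cycle there. Taking $j=n_p$ in (b), we see that $t+n_p\in\cT(x)$ for $x\in p$ and all large $t\in\cT(x)$. Thus the $F$-cycle closes after $n_p$ iterations of $f$, and it cannot close sooner.
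\end{proof}

The \emph{complexity} $\kappa_p$ of a regular cycle is the period of its $F$-cycle. By the proof of (a), the itinerary of $p$ is then a concatenation of $\kappa_p$ initial pieces of the one-sided itineraries of points of $\cC$. By Eq.~(\ref{eq:mult}), a cycle that is not regular passes through $0$ or $1$. For these at most two \emph{boundary cycles} we set $\kappa_p=1$.

A \emph{word} is a sequence of letters $\gamma=P_1\cdots P_k$ with $P_{i+1}\subset V_{P_i}$. Put
\[
k_\gamma=k,\qquad n_\gamma=\sum_i\nu(P_i),\qquad V_\gamma=V_{P_k}.
\]
The points whose $F$-itinerary starts with $\gamma$ form an interval $W_\gamma$, which $f^{n_\gamma}$ maps onto $V_\gamma$. All points of $\overline{W_\gamma}$ have order at least $n_\gamma$, so they lie in one $n_\gamma$-cylinder $Z_\gamma$. We write
\[
D_\gamma=f^{n_\gamma}Z_\gamma\supset\overline{V_\gamma},\qquad
\phi_\gamma=(f^{n_\gamma}|_{Z_\gamma})^{-1}:D_\gamma\to Z_\gamma.
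\]

The word is \emph{closed} if $P_1\subset V_\gamma$. Then $\phi_\gamma$ maps $\overline{V_\gamma}$ into itself and has a fixed point. This point lies in $Z_\gamma$, so it is regular and is not an endpoint of $V_\gamma$. It is unique by (H). Closed words with $k$ letters therefore correspond bijectively to fixed points of $F^k$.

There are $\binom Nk$ sequences of $k$ positive integers with sum at most $N$. By Lemma~\ref{lem:code}, for $K\le N$ the number of prime cycles with $\kappa_p\le K$ and $n_p\le N$ is at most
\begin{equation}\label{eq:count}
2+\sum_{k=1}^K(4b^2)^k\binom Nk\le2+(4eb^2N/K)^K .
\end{equation}

\subsection{The truncated determinant and its error}

We insert the complexity into Eq.~(\ref{eq:det}):
\begin{equation}\label{eq:det2}
d(z,w,\beta)=\exp\Big(-\sum_p\sum_{r\ge1}\frac1r\,
\frac{(z^{n_p}w^{\kappa_p}e^{\beta A_p})^r}{|1-\Lambda_p^r|}\Big)
=\sum_{n,k}d_{n,k}(\beta)z^nw^k .
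\end{equation}
The accelerated expansion and the resulting average are
\begin{equation}\label{eq:trunc}
d^{K,N}(z,\beta)=\sum_{k\le K}\sum_{n\le N}d_{n,k}(\beta)z^n,\qquad
\langle a\rangle_{K,N}=\frac{\partial_\beta d^{K,N}}{\partial_zd^{K,N}}(1,0).
\end{equation}
In other words, we take the usual expansion up to period $N$ and delete every pseudo-cycle of total complexity greater than $K$. Only the cycles counted in Eq.~(\ref{eq:count}) are needed.

The rate of convergence depends on the recurrence of $\cC$, which we measure by
\[
\delta(n)=\min\{|f^j\xi-\xi'|:\ \xi,\xi'\in\cC,\ 0\le j\le n,\ f^j\xi\ne\xi'\},
\qquad \Theta(n)=2+\log\frac1{\delta(n)}.
\]

\begin{theorem}\label{thm:entire}
Assume (H) and let $1<z_0<\lambda$. There are $\beta_0,C>0$ such that $d(z,w,\beta)$ extends holomorphically to $|z|<z_0$, $|\beta|<\beta_0$, $w\in\mathbb C$. On this domain, for every $t\ge1$,
\begin{equation}\label{eq:growth}
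\log|d(z,w,\beta)|\le\Phi(t):=Ct^2\,\Theta\big(Ct+C\Theta(Ct)\big)^3
\qquad\text{if }|w|\le e^t .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:error}
Assume (H), and suppose that $f$ has a unique absolutely continuous invariant probability measure $\mu$. Put $\langle a\rangle=\int a\,d\mu$.

(a) There is $c>0$ such that $\langle a\rangle_{K,sK}-\langle a\rangle=O(e^{-csK})$ as $K\to\infty$, for every fixed integer $s\geq1$. Consequently, for every $q>0$, at most $M$ cycles suffice for an error $O(M^{-q})$.

(b) As $K\to\infty$, the error of $\langle a\rangle_{K,K^2}$ is at most a constant times the middle entry below. With $K$ chosen so that at most $M$ cycles are used, it is at most a constant times the last entry.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}\hline
\Theta(n)&\text{error in terms of }K&\text{error in terms of }M\\ \hline
O(1)&\exp(-cK^2)&\exp\big(-c(\log M)^2/(\log\log M)^2\big)\\ \hline
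O(\log n)&\exp(-cK^2/\log^3K)&\exp\big(-c(\log M)^2/(\log\log M)^5\big)\\ \hline
O(n)&\exp(-cK^{5/4})&\exp\big(-c(\log M/\log\log M)^{5/4}\big)\\ \hline
\end{array}
\]
\end{theorem}

The proof rests on two observations. When $|w|\le e^t$, the letters with $\nu$ larger than a multiple of $t$ carry very little weight. After two consecutive letters of the remaining kind, an inverse branch has a definite complex extension, whatever came before. We prove the second observation first.

\subsection{The influence of critical recurrence}

Fix an integer $R\ge1$. Call a letter \emph{short} if $\nu(P)\le R$ and \emph{long} otherwise. Put
\[
\cV=\{V_P:P\text{ short}\},\qquad
m_R=\Big\lceil\frac{\log(C_0/\delta(R))}{\log\lambda}\Big\rceil,\qquad
T=\Theta(2R+m_R).
\]
Note that $m_R\le C\Theta(R)\le CT$.

\begin{lemma}\label{lem:space}
There is $C$, independent of $R$, with the following properties. The set $\cV$ has at most $CT$ elements. If $\gamma$ is a single short letter, or a word ending in two short letters, then $D_\gamma$ contains the $\eta$-neighborhood of $V_\gamma$, where $\eta=e^{-CT}$.
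\end{lemma}

\begin{proof}
Let $P$ be short, and let the endpoints of $V_P$ have orders $0$ and $m$. We claim that $m\le m_R$. We may assume $m\ge1$. Let $\xi\in\cC$ be the first endpoint, and let $V'$ be the $m$-cylinder containing $V_P$. It is strictly larger than $V_P$. If $\overline{V'}\subset D_P$, then $\phi_P(V')$ is a free cylinder larger than $P$, which is impossible. So $\overline{V'}$ contains an endpoint of $D_P$. This endpoint has the form $f^j\xi'$ with $\xi'\in\cC$ and $j\le R$, and it differs from $\xi$ because $\xi\in D_P$. Hence $\delta(R)\le|V'|\le C_0\lambda^{-m}$, which proves the claim. Since $V_P$ is an anchored $(m+1)$-cylinder, $\cV$ has at most $2b(m_R+1)$ elements.

Next we show that for any word $\gamma=P_1\cdots P_k$ with $k\ge3$,
\begin{equation}\label{eq:memory}
D_\gamma\supset D_{P_{k-1}P_k}.
\end{equation}
Let $\gamma'=P_1\cdots P_{k-2}$, and let the endpoints of $V_{\gamma'}$ have orders $0$ and $m$. Every positive order in $\overline{V_{\gamma'}}$ is at least $m$. Thus $\nu(P_{k-1})\ge m$, and $\nu(P_{k-1})+\nu(P_k)\ge m+1$. The cylinder $Z_{P_{k-1}P_k}$ meets the $(m+1)$-cylinder $V_{\gamma'}$, so it is contained in it. Its image under $\phi_{\gamma'}$ is an interval that contains $W_\gamma$ and consists of points of order at least $n_\gamma$. This image lies in $Z_\gamma$, which gives Eq.~(\ref{eq:memory}).

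It remains to treat words made of one or two short letters. An endpoint $u$ of $D_\gamma$ then equals $f^j\xi$ with $\xi\in\cC$ and $j\le2R$. Let $v\neq u$ be the endpoint of $V_\gamma$ on the same side. Among the points of $(u,v]$ of order at most $m_R$, let $v'$ be the closest to $u$, and let $i$ be its order. The map $f^i$ is injective on $[u,v']$, so $f^iu\ne f^iv'\in\cC$. Therefore
\[
|u-v|\ge|u-v'|\ge(1+\|f'\|_\infty)^{-m_R}\,\delta(2R+m_R)\ge e^{-CT}.\qedhere
\]
\end{proof}

\subsection{Inverse branches in the complex plane}

Room on the real line yields room in the complex plane. For a polynomial with real critical points this follows from Koebe's theorem on univalent functions. For a general analytic map we use the Schwarzian derivative $\cS$.

\begin{lemma}\label{lem:complex}
There are $\epsilon_0\in(0,1)$ and $C_1\ge1$ with the following property. Let $Z$ be an $n$-cylinder, and let $(x-r,x+r)\subset f^nZ$. For $0\le j\le n$, the map $\phi_j=f^{n-j}\circ(f^n|_Z)^{-1}$ extends holomorphically to the disc $B(x,\epsilon_0r)$, where
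\[
0<|\phi_j'|\le C_1\lambda^{-j}/r,\qquad|\phi_j''/\phi_j'|\le C_1/r .
\]
\end{lemma}

\begin{proof}
For $y\in I$, let $\Delta(y)$ be the smaller of $1$ and the distance from $y$ to the critical points in $I$. At a critical point of local degree $\ell$, the function $\cS f$ has a double pole with leading coefficient $-(\ell^2-1)/2<0$. Hence there are $\alpha,\Gamma>0$ and $\epsilon_1\in(0,1)$ such that the following holds for each noncritical $y\in I$. First, $-\cS f(y)\ge\alpha\Delta(y)^{-2}-\Gamma$. Second, on $B(y,\epsilon_1\Delta(y))$ the map $f$ is univalent and $|\cS f|\le\Gamma\Delta(y)^{-2}$.

Put $v_j=\phi_j''/\phi_j'$ and, on the real line, $Q_j=\big(\sum_{i=1}^j(\phi_i'/\Delta\circ\phi_i)^2\big)^{1/2}$. Since $f\circ\phi_i=\phi_{i-1}$, the chain rule gives
\begin{equation}\label{eq:ric}
v_j'=\tfrac12v_j^2+\cS\phi_j,\qquad
\cS\phi_j=-\sum_{i=1}^j(\cS f\circ\phi_i)(\phi_i')^2 .
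\end{equation}
By (H) and the real Koebe principle, $|\phi_i'(y)|\le C\lambda^{-i}/r$ for real $y$ with $|y-x|\le r/2$. On this interval, therefore,
\begin{equation}\label{eq:ric2}
v_j'\ge\tfrac12v_j^2+\alpha Q_j^2-C/r^2 .
\end{equation}
If $r|v_j(y)|$ were large at a point with $|y-x|\le r/4$, this inequality would make $v_j$ blow up within distance $r/4$ of $y$. The blow-up would be to the right if $v_j(y)>0$ and to the left otherwise. So $|v_j|\le C_2/r$ for $|y-x|\le r/4$, with a uniform constant $C_2$.

Let $q=\max(Q_n(x),1/r)$, $x_j=\phi_j(x)$ and $B=B(x,\epsilon_2/q)$. We claim that, for a small uniform $\epsilon_2\le\epsilon_1/16$, each $\phi_j$ with $j\geq1$ extends to $B$ and satisfies
\begin{equation}\label{eq:ind}
\phi_j(B)\subset B(x_j,\epsilon_1\Delta(x_j)),\qquad
|v_j|\le(C_2+1)q,\qquad
\tfrac12\le|\phi_j'/\phi_j'(x)|\le2 .
\end{equation}
The last two conditions are trivial for $j=0$. Suppose that the claim holds below $j$. As $|\phi_j'(x)|\le q\Delta(x_j)$, the set $\phi_{j-1}(B)$ lies within $2\epsilon_2|f'(x_j)|\Delta(x_j)$ of $x_{j-1}$. By the one-quarter theorem, the local inverse of $f$ is univalent on a disc about $x_{j-1}$ of at least twice this radius, with values in $B(x_j,\epsilon_1\Delta(x_j))$. So $\phi_j$ extends to $B$ and the first condition holds.

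Koebe's distortion theorem gives $|\phi_j'|\le24|\phi_j'(x)|$ on $B$. By Eq.~(\ref{eq:ric}), $|\cS\phi_j|\le24^2\Gamma q^2$ there. Along a radius of $B$ we thus have $|v_j'|\le(24^2\Gamma+(C_2+1)^2)q^2$ for as long as $|v_j|\le(C_2+1)q$. Since $|v_j(x)|\le C_2q$, the second condition holds on all of $B$ if $\epsilon_2(24^2\Gamma+(C_2+1)^2)<1$. The third follows by integration if $\epsilon_2(C_2+1)\le\log2$. This proves the claim.

Finally, suppose that $q=Q_n(x)$. By Eq.~(\ref{eq:ind}), $Q_n\ge q/4$ on the real diameter of $B$. Integrating Eq.~(\ref{eq:ric2}) along this diameter gives
\[
\frac{2C_2}r\ge\frac{2\epsilon_2}q\Big(\frac{\alpha q^2}{16}-\frac C{r^2}\Big).
\]
Hence $q\le C/r$ in all cases, and Eq.~(\ref{eq:ind}) proves the lemma.
\end{proof}

\subsection{Continuation of the determinant}

We now prove Theorem~\ref{thm:entire}. The constants in this subsection do not depend on $t$.

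If $a$ is analytic, let $\|a\|$ be a bound for it on a complex neighborhood of $I$. Decrease $\epsilon_0$ so that the maps of Lemma~\ref{lem:complex} take values in that neighborhood. If $a=\log|f'|$, put $\|a\|=\log\lambda$. Choose $\beta_0\in(0,1/2]$ with
\[
\theta:=z_0e^{\beta_0\|a\|}/\lambda<1 .
\]
The weight of a word is the function
\[
g_\gamma=z^{n_\gamma}w^{k_\gamma}|\phi_\gamma'|
\exp\Big(\beta\sum_{j<n_\gamma}a\circ f^j\circ\phi_\gamma\Big),
\]
continued analytically from the real line. For $a=\log|f'|$ it equals $z^{n_\gamma}w^{k_\gamma}|\phi_\gamma'|^{1-\beta}$. In both cases Lemma~\ref{lem:complex} gives
\begin{equation}\label{eq:weight}
|g_\gamma|\le Cr^{-2}\theta^{n_\gamma}|w|^{k_\gamma}
\quad\text{on }B(x,\epsilon_0r),\quad\text{if }(x-r,x+r)\subset D_\gamma .
\end{equation}

Let $\gamma$ be closed, with fixed point $x$, and let $\Lambda$ and $A$ be the multiplier and the sum of $a$ over $n_\gamma$ steps. By Eq.~(\ref{eq:mult}),
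\begin{equation}\label{eq:tau}
\tau_\gamma:=\frac{g_\gamma(x)}{1-\phi_\gamma'(x)}
=\frac{z^{n_\gamma}w^{k_\gamma}e^{\beta A}}{|1-\Lambda|},
\qquad|\tau_\gamma|\le C\theta^{n_\gamma}|w|^{k_\gamma}.
\end{equation}
By Lemma~\ref{lem:code}(c), the regular cycles contribute the factor $\exp(-\sum_{\gamma\text{ closed}}\tau_\gamma/k_\gamma)$ to Eq.~(\ref{eq:det2}). By Lemma~\ref{lem:code}(a), this sum converges absolutely for small $w$. A boundary cycle contributes
\begin{equation}\label{eq:bdry}
\prod_{j\ge0}\Big(1-\frac{wz^{n_p}e^{\beta A_p}}{|\Lambda_p|\Lambda_p^j}\Big),
\end{equation}
which is entire in $w$ and has modulus at most $e^{Ct^2}$ for $|w|\le e^t$.

\subsubsection{Summing out the long letters}

Fix $t\ge1$ and let $|w|\le e^t$. Define the \emph{mass} of a word to be $\theta^{n_\gamma}e^{tk_\gamma}$. The total mass of all letters is at most $G=4b^2e^t/(1-\theta)$. Let $R$ be the least integer with $\theta^R\le1/(8G^3)$, so that $R\le Ct$. We use this $R$ in Lemma~\ref{lem:space}.

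Write $\mathsf S$ for a short letter and $\mathsf L$ for a long one. A \emph{block} is a word of type $\mathsf L$ or $\mathsf{LS}$. The total mass of all blocks is at most
\begin{equation}\label{eq:block}
G\theta^R(1+G)\le\frac1{4G}.
\end{equation}

Consider first the closed words whose periodic repetition contains no $\mathsf{SS}$. Each consists of an optional short letter followed by one or more blocks. Their total mass is at most $(1+G)\sum_{j\ge1}(4G)^{-j}\le1$. By Eq.~(\ref{eq:tau}), their contribution to $d$ is a holomorphic factor $e^{O(1)}$. Let $E$ be the product of this factor and the factors (\ref{eq:bdry}).

Every other periodic itinerary can be cut after each short letter whose predecessor is short. We call the pieces \emph{return words}. A return word is either a single short letter, or a sequence of blocks ending in $\mathsf{LS}$ and followed by one more short letter. By Eq.~(\ref{eq:block}), the return words have total mass at most $2G$.

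Form a graph with vertex set $\cV$. It has an edge from $V$ to $V_e$ for each return word $e$ whose first letter lies in $V$. A path in this graph spells a word. The paths with $m$ edges have total mass at most $\#\cV\,(2G)^m$, and Lemma~\ref{lem:space} applies to every one of them. The prime cycles of the graph correspond bijectively to the cycles of $F$ not included in $E$. Thus, for small $w$,
\begin{equation}\label{eq:factor}
d=E\exp\Big(-\sum_{m\ge1}\frac{\sigma_m}m\Big),\qquad
\sigma_m=\sum_{\substack{\gamma\text{ closed path}\\ \text{with $m$ edges}}}\tau_\gamma .
\end{equation}

\subsubsection{A trace class operator}

For $V\in\cV$ and $x\in\overline V$, let $\omega_V(x)$ be the supremum of $\lambda^{n_\gamma}|\phi_\gamma'(x)|$ over all paths ending at $V$, including the empty path. Lemmas~\ref{lem:space} and~\ref{lem:complex} give $1\le\omega_V\le C_1/\eta$. For an edge $e$ from $V$ to $V'$, the chain rule gives
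\[
\lambda\,|\phi_e'(x)|\,\omega_V(\phi_ex)\le\omega_{V'}(x).
\]
Choose $0<\rho\le\epsilon_0\eta$ with $C_1\rho/\eta\le\frac12\log\lambda$, and put
\[
U_V=\bigcup_{x\in\overline V}B\big(x,\rho/\omega_V(x)\big).
\]
By Lemma~\ref{lem:complex}, $\phi_e$ maps $B(x,\rho/\omega_{V'}(x))$ into $B(\phi_ex,\lambda^{-1/2}\rho/\omega_V(\phi_ex))$. Since $\omega_V$ is bounded, all the images $\phi_e(U_{V'})$ lie in one compact subset of $U_V$.

On the direct sum of the Bergman spaces of the $U_V$, define
\[
(\cL h)_{V'}=\sum_{e:V\to V'}g_e\cdot h_V\circ\phi_e .
\]
By Eq.~(\ref{eq:weight}) and the trace formula, this series converges uniformly in trace norm. So $\cL$ is holomorphic in $(z,w,\beta)$, and $\Tr\cL^m=\sigma_m$. Equation~(\ref{eq:factor}) becomes
\begin{equation}\label{eq:fred}
d=E\det(1-\cL),
\end{equation}
which continues $d$ to $|w|<e^t$. As $t$ is arbitrary, $d$ is entire in $w$.

\subsubsection{The size of the eigenvalues}

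The domains $U_V$ may be very thin. To estimate the eigenvalues $\ell_j$ of $\cL$, we realize a power of $\cL$ on larger discs.

For $x\in\overline V$ put $r(x)=\eta+\operatorname{dist}(x,\partial V)$. Choose discs $B(x,\epsilon_0r(x))$ with centers in $\overline V$, such that the concentric discs of a quarter of the radius cover $\overline V$. The centers can be spaced geometrically from each endpoint, so $O(\log(1/\eta))=O(T)$ discs suffice. For all vertices together we obtain $J\le CT^2$ discs. If a path $\gamma$ ends at $V'$, then $\phi_\gamma$ and $g_\gamma$ are holomorphic on each disc of $V'$, and Eq.~(\ref{eq:weight}) holds there with $r\geq\eta$.

Let $m$ be the least integer with $(C_0+C_1)\lambda^{-m}\le\epsilon_0\eta/4$. Then $cT\le m\le CT$. Let $\gamma$ be a path from $V$ to $V'$ with $m$ edges. By (H) and Lemma~\ref{lem:complex}, $\phi_\gamma$ maps all the discs of $V'$ to within $\epsilon_0\eta/4$ of any chosen point of $W_\gamma\subset V$. So there is one disc $B_\gamma$ of $V$ whose concentric half contains $W_\gamma$ and all these images. On the direct sum of the Hardy spaces of the $J$ discs, define
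\[
(\cM h)_{B'}=\sum_\gamma g_\gamma\cdot h_{B_\gamma}\circ\phi_\gamma ,
\]
where $\gamma$ runs over the paths with $m$ edges that end at the vertex of $B'$.

Each closed path with $mj$ edges gives exactly one diagonal term of $\cM^j$. Hence $\Tr\cM^j=\sigma_{mj}=\Tr\cL^{mj}$ for all $j\geq1$. So $\cM$ and $\cL^m$ have the same Fredholm determinant, and the nonzero eigenvalues of $\cM$ are the numbers $\ell_j^m$.

Normalize the Hardy norms so that the constant $1$ has norm one. The operator $\cM$ factors through restriction to the concentric discs of $3/4$ of the radius. This restriction has singular values $(3/4)^l$, $l\ge0$, each with multiplicity $J$. The other factor evaluates functions only on the half discs. By Eq.~(\ref{eq:weight}), its norm is at most
\[
CJ^{1/2}\eta^{-2}\,\#\cV\,(2G)^m\le H^m,\qquad H=CG ,
\]
where we used $m\geq cT$. Weyl's inequality now gives
\[
\log|\det(1-\cL)|\le\sum_j\log(1+|\ell_j|)
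\le J\sum_{l\ge0}\log\big(1+H(3/4)^{l/m}\big)
\le CJm\log^2H\le CT^3t^2 .
\]
Finally, $\log|E|\le Ct^2$ and $T\le\Theta(Ct+C\Theta(Ct))$. This proves Theorem~\ref{thm:entire}.\qed

\subsection{Recovering the natural average}

To prove Theorem~\ref{thm:error}, we first show that
\begin{equation}\label{eq:avg}
\partial_zd\ne0\quad\text{and}\quad\frac{\partial_\beta d}{\partial_zd}=\int a\,d\mu
\qquad\text{at }(z,w,\beta)=(1,1,0).
\end{equation}
Use the construction above with $t=1$ and $w=1$. The factor $E$ does not vanish at this point.

Let $Y$ be the disjoint union of the intervals $V\in\cV$. For each edge $e$ leaving $V$, let $\widehat F$ send $W_e\subset V$ onto $V_e$ by $f^{n_e}$, and put $n(x)=n_e$ on $W_e$. For a given $V$ these intervals are disjoint. A regular point of $V$ outside them has an itinerary made of infinitely many blocks. By (H), Eq.~(\ref{eq:block}) and $\lambda^{-1}<\theta$, the points whose itinerary starts with $j$ blocks have measure at most $C_0(4G)^{-j}$. So $\widehat F$ is defined almost everywhere, and $Y$ is nonempty for the same reason. The time $n(x)$ is integrable, because $\sum_en_e\lambda^{-n_e}<\infty$.

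At $z=1$, $\beta=0$, the operator $\cL$ acts on restrictions to $Y$ as the Perron--Frobenius operator of $\widehat F$. It is compact and preserves $\int_Y$, so $1$ is an eigenvalue. It does not increase the $L^1(Y)$ norm, so this eigenvalue has no Jordan block. Any nonzero bounded invariant density $h\ge0$ of $\widehat F$ defines a measure $\mu_h$ by
\begin{equation}\label{eq:spread}
\int\psi\,d\mu_h=\int_Yh(x)\sum_{j<n(x)}\psi(f^jx)\,dx .
\end{equation}
This measure is finite, $f$-invariant and absolutely continuous. It is therefore a multiple of $\mu$.

Suppose that the eigenspace has dimension at least two. Then it contains a real function $h\neq0$ with integral zero. Its positive and negative parts are both invariant densities. Let $Y^\pm$ be the sets of regular points whose entire $\widehat F$-orbits lie in $\{\pm h>0\}$. They have full measure in $\{\pm h>0\}$. By Eq.~(\ref{eq:spread}), both sets $\bigcup_jf^jY^\pm$ have full $\mu$-measure. So some $x\in Y^+$ and $x'\in Y^-$ have $f$-orbits that meet. By Lemma~\ref{lem:code}(b), their $F$-orbits meet as well. The cuts between return words, and the vertices reached at the cuts, depend only on the last two letters. Hence the $\widehat F$-orbits also meet, which is a contradiction.

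The eigenvalue $1$ is thus simple. It has an eigenfunction $h\ge0$ with $\int_Yh=1$, since the same argument excludes a change of sign. Let $\ell(z,\beta)$ be the holomorphic continuation of this eigenvalue. First-order perturbation theory gives
\[
\partial_z\ell=\int_Y(\partial_z\cL)h=\mu_h(I)>0,\qquad
\partial_\beta\ell=\int_Y(\partial_\beta\cL)h=\int a\,d\mu_h .
\]
The second identity also holds for $a=\log|f'|$, which is bounded above. By Eq.~(\ref{eq:fred}), $d$ is locally the product of $1-\ell$ and a nonvanishing function. This proves Eq.~(\ref{eq:avg}).

We now estimate the omitted terms. Cauchy's inequality and Theorem~\ref{thm:entire} give
\[
|d_{n,k}(\beta)|\le z_0^{-n}e^{\Phi(t)-kt}\qquad(t\ge1,\ |\beta|<\beta_0).
\]
The same bound holds for $\beta_0|\partial_\beta d_{n,k}(0)|$. Use it with $t=1$ for the terms with $n>N$, and with a general $t$ for those with $k>K$. By Eq.~(\ref{eq:avg}),
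\begin{equation}\label{eq:err}
|\langle a\rangle_{K,N}-\langle a\rangle|\le C\big(e^{-cN}+e^{\Phi(t)-Kt}\big)
\end{equation}
whenever the right side is small enough.

For (a), take $N=sK$ and $t=s$. By Eq.~(\ref{eq:count}), at most $(Cs)^K$ cycles are used. The error is therefore $O(M^{-cs/\log(Cs)})$, and the exponent is unbounded in $s$.

For (b), take $N=K^2$. In the three cases, $\Phi(t)$ is $O(t^2)$, $O(t^2\log^3t)$ and $O(t^5)$. Choose $t=\epsilon K$, $t=\epsilon K/\log^3K$ and $t=\epsilon K^{1/4}$ respectively, with a small fixed $\epsilon$. Equation~(\ref{eq:err}) gives the middle column. By Eq.~(\ref{eq:count}), at most $e^{CK\log K}$ cycles are used. Taking $K=\lfloor c\log M/\log\log M\rfloor$ gives the last column.\qed

\subsection{Several examples}\label{sec:ex}

The first four examples are analytic unimodal maps with negative Schwarzian derivative and critical point $\xi$. Such a map is \emph{Collet--Eckmann} if all its cycles are repelling and $|(f^n)'(f\xi)|$ grows exponentially. It then satisfies (H)~\cite[Theorem~A]{NS} and has exactly one absolutely continuous invariant probability measure~\cite[Ch.~V]{dMvS}.

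\subsubsection{The map $f(x)=4x(1-x)$}

Here the determinant can be found exactly. In the coordinate in which $f$ is the tent map, the cylinders are dyadic intervals. The letters with $\nu=n$ are the intervals on which the distance to $\{0,\frac12,1\}$ lies between $2^{-n-2}$ and $2^{-n-1}$. Only those next to $\frac12$ occur in cycles. On them $F$ acts on $u=|x-\frac12|$ by $u\mapsto\frac12-2^nu$.

The regular cycles thus correspond to primitive cyclic sequences $(n_1,\dots,n_k)$ of positive integers, with multiplier $\prod_i(-2^{n_i})$. The fixed point $0$ has multiplier $4$. Expanding $1/|1-\Lambda|=\sum_{j\geq0}|\Lambda|^{-1}\Lambda^{-j}$, we obtain
\[
d(z,w,0)=\prod_{j\ge0}\Big(1-\frac{wz}{4^{j+1}}\Big)\Big(1-\frac{(-1)^jwz}{2^{j+1}-z}\Big).
\]
At $w=1$ there is a pole at $z=2$. Since (H) holds with $\lambda=2$, the range of $z$ in Theorem~\ref{thm:entire} cannot be enlarged in general. At $z=1$ there are at least $ct$ zeros in $|w|\le e^t$. By Jensen's formula, the factor $t^2$ in Eq.~(\ref{eq:growth}) cannot be replaced by $o(t^2)$.

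\subsubsection{Maps with a nonrecurrent critical point}

If the orbits of all points of $\cC$ are finite, then $\Theta$ is bounded and the error is $O(e^{-cK^2})$. This includes the sine map of Ref.~\cite{GXL} whose critical point lands on a period-two orbit, for which the conjugate zeta function brought little improvement.

Finiteness is not needed. Let $f(0)=f(1)=0$, let all cycles be repelling, and let the orbit of $f\xi$ stay away from $\xi$. Such a Misiurewicz map is Collet--Eckmann~\cite[Ch.~III]{dMvS}. Its critical orbit either ends at $0$ or stays in $[f^2\xi,f\xi]\subset(0,1)$. So $\Theta$ is bounded, and the error is again $O(e^{-cK^2})$.

\subsubsection{General Collet--Eckmann maps}

Let $f$ be Collet--Eckmann with $f(0)=f(1)=0$. The endpoints of $I$ are handled as above, and
\[
c\le|(f^n)'(f\xi)|\le\|f'\|_\infty^{n-1}\|f''\|_\infty\,|f^n\xi-\xi| .
\]
Hence $\Theta(n)=O(n)$. The error is $O(e^{-cK^{5/4}})$, with no further condition on the recurrence of the critical point.

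\subsubsection{Typical logistic maps}

Consider $f(x)=Ax(1-x)$ with $0<A\le4$. Avila and Moreira~\cite{AM} proved that, for Lebesgue almost every $A$ without an attracting cycle, $f$ is Collet--Eckmann and $|f^n(\frac12)-\frac12|\ge n^{-2}$ for all large $n$. Then $\Theta(n)=O(\log n)$. For almost every chaotic logistic map, $M$ cycles therefore give the average of an analytic observable, or the Lyapunov exponent, with error at most
\[
C\exp\Big(-c\,\frac{(\log M)^2}{(\log\log M)^5}\Big).
\]
Up to the iterated logarithm, this is the classical rate for analytic expanding Markov maps.

\subsubsection{Maps with several critical points}

Let $f$ be analytic and topologically exact, with any number of critical points and no condition on the Schwarzian derivative. Suppose that $\lambda_{\rm per}=\inf_p|\Lambda_p|^{1/n_p}>1$. Rivera-Letelier~\cite{RL} showed that, for each short interval $J$, the largest component of $f^{-n}J$ has length $\lambda_{\rm per}^{-n+o(n)}$. Covering $I$ by finitely many such intervals gives (H) for every $\lambda\in(1,\lambda_{\rm per})$. The absolutely continuous invariant probability measure is unique; see Sec.~1.3 of Ref.~\cite{RL} and the references there. So Theorem~\ref{thm:error}(a) applies. Setting $w=1$ in Theorem~\ref{thm:entire} also shows that the ordinary determinant $d(z,0)$ is holomorphic in $|z|<\lambda_{\rm per}$.

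\section{Conclusion}\label{sec:end}

Fast convergence of a cycle expansion does not require a finite grammar. Once the cycles are graded by complexity, the spectral determinant is entire in the grading variable for every analytic interval map with exponentially shrinking cylinders. No continuation in $z$ beyond a fixed disc is needed, so a natural boundary in $z$ is no obstacle. This answers the question of Ref.~\cite{GXL} about infinite critical orbits for Collet--Eckmann maps, and hence for almost every chaotic logistic map.

Several questions remain. The bounds are asymptotic, and we have neither made the constants explicit nor tested the scheme numerically. We do not know whether the factor $\log^3K$ or the exponent $5/4$ is optimal. Intermittent maps violate (H) and are not covered. Finally, our cutting rule uses the fact that a cylinder has only two endpoints, so an extension to H\'enon maps or to flows would need a different notion of complexity.

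\end{document}
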